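\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{{\rm T}}
\newcommand{\lS}{l_{\rm S}}
\newcommand{\lAd}{l^{\rm d}_{\rm A}}
\newcommand{\lAs}{l^{\rm s}_{\rm A}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Kluitenberg--Verh\'as rheology with state-dependent coefficients:\\
an exact criterion for GENERIC form at finite deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kluitenberg--Verh\'as family of rheological solids is known to have a
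GENERIC form, with the Jacobi identity and a symmetric friction operator, for
small strain and constant Onsagerian coefficients \cite{SF}. We treat finite
deformation, heat conduction, and coefficients that are arbitrary smooth
functions of strain, entropy and the internal variable. For positive definite
dissipation, we prove that a realization by local operators exists near an
equilibrium if and only if the equilibrium value of the antisymmetric coupling,
viewed as a Pfaffian form in the strain, has a matrix integrating factor.
Necessity holds for differential operators of any order and for any division of
the dynamics into reversible and irreversible parts. If the antisymmetric
coefficients do not vanish at equilibrium, the realization is explicit and
global, and near equilibrium it can be brought to a canonical form with a
distinguished anelastic strain. In contrast, a sign change of the deviatoric
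coefficient with temperature can produce a thermodynamically consistent solid
that has no local GENERIC realization.
\end{abstract}

\section{Introduction}

One symmetric tensorial internal variable, coupled to the strain rate by
Onsagerian equations, generates the Kluitenberg--Verh\'as family of rheological
solids \cite{AFV}. The coefficient matrix of these equations has, in general,
both a symmetric and an antisymmetric part. This makes the family a demanding
test for GENERIC (General Equation for the Non-Equilibrium
Reversible--Irreversible Coupling) \cite{GO,OG,Ott}, which asks for a Poisson
operator $L$ and a symmetric positive semidefinite operator $M$.

Sz\"ucs and F\"ul\"op \cite{SF} carried out this test at small strain. With the
antisymmetric part in $M$, symmetry is lost. With that part in $L$, all
requirements are met for constant coefficients, and the Jacobi identity was
stated to fail otherwise. Finite deformation was left as an open task. Since
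rheological coefficients usually depend on temperature, the restriction to
constants is a serious one.

GENERIC forms of inelastic solids at finite strain are available when the
reversible motion leaves the internal variables fixed in the material
\cite{Mie11,SB} or transports them by Lie derivatives \cite{Mie25}. The Jacobi
identity has long been used to select among proposed brackets \cite{EO,PPK},
and it has been used to classify Hamiltonian fluids with odd viscosity
\cite{MAG}. Couplings that fail this test are commonly accommodated by a
nonsymmetric $M$ \cite{Ott,HS,GP}. However, the failure of one bracket does not
decide whether a dissipative model is GENERIC, because the evolution equations
determine neither $L$ nor $M$. The freedom in the symmetric operator is studied
in \cite{BCF,BM,MU}, and the freedom in the antisymmetric one in \cite{GW}. To
our knowledge, no criterion that takes both freedoms into account is available
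for internal variable rheology.

Here we give such a criterion. More precisely, we obtain
\begin{itemize}
\item a necessary and sufficient condition for the existence of a local GENERIC
realization, at small or finite deformation and for any number of internal
variables (Result~\ref{main});
\item its explicit form for the Kluitenberg--Verh\'as coefficients
(Result~\ref{KV}), with a global realization when the antisymmetric ones have no
zeros at equilibrium, and with an example that has no realization;
\item a uniquely determined Poisson operator for which the friction matrix is
independent of the strain rate (Result~\ref{canon}).
\end{itemize}
All functions and fields are smooth. We are concerned with the structure of the
equations, and not with the existence of their solutions.

\section{Ingredients I: Internal variable rheology at finite deformation}
\label{model}

We use the material description, with reference position $r$ and constant
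reference density $\varrho$. To avoid surface terms, the body is a periodic cell
$V$: the placement is $\chi=\bar Fr+u(r)$, where $\bar F$ is an arbitrary
constant matrix, and $u$ and all other fields are periodic. With $F=\nabla\chi$,
$\det F>0$, we define the strain, its derivative along a vector field $w$, and
the adjoint of this derivative:
\begin{align}\label{kin}
\eps=\tfrac12(F^\Tr F-1),\qquad
Dw=(F^\Tr\nabla w)^{\rm S},\qquad
D^*\sigma=-\Div(F\sigma).
\end{align}
Here $^{\rm S}$ denotes the symmetric part, and $\eps$, $\sigma$ lie in the
six-dimensional space $\Sym$ of symmetric tensors. Every argument below also
applies to the small-strain theory, in which $\eps=(F-1)^{\rm S}$ and
$Dw=(\nabla w)^{\rm S}$. A dot denotes the Euclidean product of vectors or
tensors, and square brackets indicate the direction in which a derivative is
taken.

The internal variable $\xi\in\RR^n$ is a material quantity. As in \cite{AFV,SF},
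it lowers the specific entropy from $s_0$ to $s=s_0-\frac12|\xi|^2$. The
specific internal energy and its derivatives are therefore
\begin{align}
e(\eps,s,\xi)=e_0\big(\eps,s+\tfrac12|\xi|^2\big),\qquad
\sigma_0=\varrho\,\pd_\eps e,\qquad T=\pd_se,\qquad
X=-\varrho\,\pd_\xi e=-\varrho T\xi .
\end{align}
We assume positive temperature and heat capacity, $T>0$ and $\pd_sT>0$. Under a
dead body force $b(r)$, the state $x=(\chi,v,s,\xi)$ evolves according to
\begin{gather}
\dot\chi=v,\qquad
\varrho\dot v=-D^*(\sigma_0+\hat\sigma)+\varrho b,\qquad
\varrho T\dot s=Y\cdot lY+\Div(\kappa\nabla T), \label{evol}\\
\begin{pmatrix}\hat\sigma\\ \dot\xi\end{pmatrix}=lY,\qquad
l=\begin{pmatrix}l_{11}&l_{12}\\ l_{21}&l_{22}\end{pmatrix},\qquad
Y=\begin{pmatrix}Dv\\ X\end{pmatrix}. \label{ons}
\end{gather}
Since $Dv=\dot\eps$, the entropy equation is equivalent to the energy balance
$\varrho\dot e=(\sigma_0+\hat\sigma)\cdot\dot\eps+\Div(\kappa\nabla T)$. The
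coefficient matrix $l$ and the heat conductivity $\kappa=\kappa^\Tr\ge0$ are
functions of $(\eps,s,\xi)$, so the model is frame indifferent.

We take the diagonal blocks $l_{11}$ and $l_{22}$ to be symmetric. Then
\begin{align}\label{split}
l=\lS+K(a),\qquad
K(a)=\begin{pmatrix}0&-a^\Tr\\ a&0\end{pmatrix},\qquad
a=\tfrac12(l_{21}-l_{12}^\Tr),
\end{align}
where $\lS$ is symmetric. In accordance with the second law, $\lS\ge0$ is
assumed throughout. The central object of the paper is the equilibrium value of
the antisymmetric coupling,
\begin{align}
a_0(\eps,s)=a(\eps,s,0):\Sym\to\RR^n .
\end{align}

The Kluitenberg--Verh\'as family is the case $\xi\in\Sym$ and
$l_{ij}=l^{\rm d}_{ij}P^{\rm d}+l^{\rm s}_{ij}P^{\rm s}$, with scalar
coefficients and with the deviatoric and spherical projectors $P^{\rm d}$,
$P^{\rm s}$. The diagonal blocks are then automatically symmetric, and
\begin{align}\label{aKV}
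a=-\lAd P^{\rm d}-\lAs P^{\rm s},\qquad
l^{\rm d,s}_{\rm A}=\tfrac12\big(l^{\rm d,s}_{12}-l^{\rm d,s}_{21}\big).
\end{align}
For small strain, constant coefficients and $\kappa=0$, this is the model
realized in \cite{SF}.

By a \emph{domain} we mean an open set $\cD$ of admissible triples
$(\eps,s,\xi)$ that contains, with each of its points, the segment
$(\eps,s,t\xi)$, $0\le t\le1$. Its set of equilibria is
$\cU=\{(\eps,s):(\eps,s,0)\in\cD\}$.

For the general existence statement, dissipation has to control the internal
variable. With $\mathbf e_j$ the standard basis of $\RR^n$, the condition is
that there are smooth functions $f_j:\cD\to\Sym\times\RR^n$ with
\begin{align}\label{H}
\lS f_j=\begin{pmatrix}0\\ \mathbf e_j\end{pmatrix},\qquad j=1,\dots,n .
\end{align}
This holds whenever $\lS$ is positive definite. It also holds in the
Poynting--Thomson case $l_{11}=0$, $l_{12}=-l_{21}^\Tr$, $l_{22}>0$.

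\section{Ingredients II: Local realizations in the GENERIC framework}
\label{generic}

Energy and entropy are the physical ones,
\begin{align}
E=\int_V\varrho\big(\tfrac12|v|^2+e-b\cdot u\big)\,\dd V,\qquad
S=\int_V\varrho s\,\dd V ,
\end{align}
and their functional derivatives are
\begin{align}\label{grad}
E_x=(D^*\sigma_0-\varrho b,\ \varrho v,\ \varrho T,\ -X),\qquad
S_x=(0,\ 0,\ \varrho,\ 0).
\end{align}
Covectors are written as $\alpha=(\alpha_\chi,\alpha_v,\alpha_s,\alpha_\xi)$.
The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and a prime on an operator
denotes its derivative with respect to the state.

An operator is called \emph{local} if it is a matrix differential operator of
finite order whose coefficients are smooth functions of $F,v,s,\xi$ and finitely
many of their spatial derivatives. A \emph{realization on $\cD$} is a pair of
local operators $L,M$, defined for all states with $(\eps,s,\xi)$ in $\cD$, with
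the following properties.
\begin{itemize}
\item[(G1)] $L$ is antisymmetric, $LS_x=0$, and the Jacobi identity holds.
\item[(G2)] $M$ is symmetric and positive semidefinite, and $ME_x=0$ for every
load $b$.
\item[(G3)] For every load $b$, equations \eqref{evol}--\eqref{ons} coincide with
$\dot x=LE_x+MS_x$.
\item[(G4)] Total momentum generates translations:
$L(0,\varrho c,0,0)=(c,0,0,0)$ for constant vectors $c$.
\end{itemize}
These are the GENERIC axioms together with two customary mechanical
requirements, namely (G4) and the fact that an external potential enters only
through the energy. Nothing is prescribed about which terms of the dynamics are
reversible. We use the Jacobi identity in its standard operator form
\cite[Section~7.1]{Olv}: at every state, and for all test fields
$\alpha,\beta,\gamma$,
\begin{align}\label{jac}
\langle\alpha,L'[L\gamma]\beta\rangle+\langle\beta,L'[L\alpha]\gamma\rangle
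+\langle\gamma,L'[L\beta]\alpha\rangle=0 .
\end{align}

The version of GENERIC with a nonquadratic dissipation potential \cite{GP} is
included. Indeed, let $\Psi(x,\alpha)$ be a smooth local potential that is convex
in $\alpha$, minimal at $\alpha=0$, and invariant under
$\alpha\mapsto\alpha+tE_x$. Then $M=\int_0^1\Psi_{\alpha\alpha}(x,tS_x)\,\dd t$
satisfies (G2) and $MS_x=\Psi_\alpha(x,S_x)$.

\section{State-dependent rheology realized in GENERIC form}\label{suff}

We say that $a_0$ has an \emph{integrating factor} on an open set of pairs
$(\eps,s)$ if there are a smooth invertible $n\times n$ matrix $G(\eps,s)$ and a
smooth $\RR^n$-valued function $\phi(\eps,s)$ such that
\begin{align}\label{IF}
a_0=G\,\pd_\eps\phi .
\end{align}
In other words, $G^{-1}a_0\,\dd\eps$ is exact at constant entropy. No assumption
is made on the rank of $a_0$. Our main result is the following.

\begin{result}\label{main}
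(a) If \eqref{H} holds on $\cD$ and $a_0$ has an integrating factor on $\cU$,
then the model \eqref{evol}--\eqref{ons} has a realization on the whole of $\cD$.

(b) If the model has a realization on $\cD$, then $a_0$ has an integrating factor
in a neighbourhood of each point of $\cU$.

Hence, under \eqref{H}, the model has a realization near an equilibrium if and
only if $a_0$ has an integrating factor near that equilibrium.
\end{result}

We prove (a) in this section and (b) in the next one.

\paragraph{The reversible operator.}
For any smooth coupling $g(\eps,s,\xi):\Sym\to\RR^n$, put
\begin{align}\label{Lg}
L_g=\frac1\varrho\begin{pmatrix}
0&1&0&0\\ -1&0&0&-D^*g^\Tr\\ 0&0&0&0\\ 0&gD&0&0\end{pmatrix}.
\end{align}
This operator is antisymmetric, annihilates $S_x$, and satisfies (G4). To
evaluate \eqref{jac}, define for $U,U_1,U_2\in\Sym$
\begin{align}\label{curv}
\nabla^g_U=\pd_\eps[U]+\pd_\xi[gU],\qquad
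R_g(U_1,U_2)=(\nabla^g_{U_1}g)U_2-(\nabla^g_{U_2}g)U_1 .
\end{align}
The variation $\varrho L_g\gamma$ changes $F$, $\eps$, $s$, $\xi$ by
$\nabla\gamma_v$, $D\gamma_v$, $0$, $gD\gamma_v$, respectively. Therefore
\begin{align}
\varrho\,(gD)'[L_g\gamma]\beta_v
=(\nabla^g_{D\gamma_v}g)D\beta_v
+g\big((\nabla\gamma_v)^\Tr\nabla\beta_v\big)^{\rm S}.
\end{align}
In \eqref{jac}, $\alpha_\xi$ multiplies this expression minus the same one with
$\beta$ and $\gamma$ interchanged. The last term, which is the only effect of
finite deformation, is symmetric in $\beta,\gamma$ and cancels. The left side of
\eqref{jac} is thus
\begin{align}
\frac1{\varrho^2}\int_V\big[\alpha_\xi\cdot R_g(D\gamma_v,D\beta_v)
+\beta_\xi\cdot R_g(D\alpha_v,D\gamma_v)
+\gamma_\xi\cdot R_g(D\beta_v,D\alpha_v)\big]\dd V .
\end{align}
We may take $\beta_\xi=\gamma_\xi=0$ and $\alpha_\xi$ arbitrary, and at a given
point $D\beta_v$, $D\gamma_v$ can be any symmetric tensors. Consequently,
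\begin{align}\label{flat}
L_g\text{ satisfies the Jacobi identity}\quad\Longleftrightarrow\quad R_g=0 .
\end{align}
We call such a coupling \emph{flat}. By the Frobenius theorem, flatness means
that, at fixed $s$, a local solution $\xi(\eps)$ of $\pd_\eps\xi=g$ passes through
every point. (On such a solution, $R_g=0$ is the symmetry of the second
derivative.) Statement \eqref{flat} parallels the known relation between the
Jacobi identity and holonomic constraints \cite{SM}.

The coupling $a$ itself is usually not flat. Given \eqref{IF}, however, define
\begin{align}\label{g}
g\,U=a_0U+(\pd_\eps G[U])\,G^{-1}\xi .
\end{align}
For each constant $\zeta\in\RR^n$, the function $\xi=G(\phi-\zeta)$ solves
$\pd_\eps\xi=g$, and one of these solutions passes through every point. Hence $g$
is flat on all of $\cD$. Moreover, $g=a$ at $\xi=0$.

\paragraph{The irreversible operator.}
Let $N$ be a symmetric positive semidefinite matrix on $\Sym\times\RR^n$,
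depending smoothly on $(\eps,s,\xi)$ and possibly on $Dv$. Define $M_N$ by
\begin{align}\label{MN}
\langle\alpha,M_N\beta\rangle=\int_V\Big[T\,B\alpha\cdot NB\beta
+T^2\,\nabla\frac{\alpha_s}{\varrho T}\cdot\kappa\nabla\frac{\beta_s}{\varrho T}
\Big]\dd V,\qquad
B\alpha=\begin{pmatrix}D\alpha_v/\varrho\\ -\alpha_\xi\end{pmatrix}
-\frac{\alpha_s}{\varrho T}\,Y .
\end{align}
This operator is local, symmetric and positive semidefinite. By \eqref{grad}, we
have $BE_x=0$, and $\alpha_s/(\varrho T)=1$ for $\alpha=E_x$. So $M_NE_x=0$.
Further, $BS_x=-Y/T$. Writing $NY=(J_1,J_2)$ and integrating by parts, we get
\begin{align}
M_NS_x&=\Big(0,\ -\frac1\varrho D^*J_1,\
\frac{Y\cdot NY+\Div(\kappa\nabla T)}{\varrho T},\ J_2\Big),\\
L_gE_x&=\Big(v,\ -\frac1\varrho D^*(\sigma_0-g^\Tr X)+b,\ 0,\ gDv\Big).
\end{align}
Since $Y\cdot K(g)Y=0$, the sum of these two vectors reproduces
\eqref{evol}--\eqref{ons} provided that
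\begin{align}\label{flux}
K(g)Y+NY=lY .
\end{align}

The simplest solution of \eqref{flux} is $g=a$, $N=\lS$, which we call the
\emph{direct splitting}. It meets every requirement except possibly the Jacobi
identity. By \eqref{flat}, it is a realization exactly when $a$ is flat, and
\eqref{H} is not needed in that case. For small strain, constant coefficients and
$\kappa=0$, the substitution $\alpha_\chi=D^*\alpha_\eps$ turns it into the pair
with symmetric friction operator found in \cite{SF}.

For the coupling \eqref{g}, condition \eqref{flux} reads $NY=\lS Y+kY$, where
$k=K(a-g)$ is antisymmetric and vanishes at $\xi=0$. It is known that a
dissipative vector field can be represented by a symmetric matrix away from
equilibria \cite{BCF,MU}, and that smoothness at an equilibrium is governed by
the symmetry of the linearization \cite{BM}. In our situation this idea can be
implemented by a closed formula. As $k$ vanishes at $\xi=0$ and
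$X=-\varrho T\xi$, we have
\begin{align}
k=\sum_{j=1}^nX_jk_j,\qquad
k_j=-\frac1{\varrho T}\int_0^1\frac{\pd k}{\pd\xi_j}(\eps,s,t\xi)\,\dd t ,
\end{align}
with smooth antisymmetric matrices $k_j$. Using \eqref{H}, set
\begin{align}\label{N}
W=\sum_{j=1}^nf_j\,(k_jY)^\Tr,\qquad N=(1+W)^\Tr\,\lS\,(1+W).
\end{align}
This $N$ is smooth, symmetric and positive semidefinite for all values of $Y$.
The antisymmetry of $k_j$ gives $WY=0$, and $f_j\cdot\lS Y=X_j$ gives
$W^\Tr\lS Y=\sum_jX_jk_jY=kY$. Therefore
\begin{align}
NY=(1+W^\Tr)\lS Y=\lS Y+kY ,
\end{align}
as required. The pair $(L_g,M_N)$ is a realization on $\cD$, which proves
Result~\ref{main}(a). It is frame indifferent, because $g$ and $N$ depend only on
$\eps$, $\dot\eps$, $s$ and $\xi$.

\section{Necessity of the integrating factor}\label{nec}

Now let $(L,M)$ be an arbitrary realization on $\cD$. It need not have the form
\eqref{Lg}, \eqref{MN}. For example, $L$ may contain higher gradients, a
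reversible entropy flux, or a nonzero bracket between components of $\xi$. We
write $z=(s,\xi)$. A state is called \emph{homogeneous} if $v=0$ and $F$, $z$ are
constant, and it is a \emph{homogeneous equilibrium} if, in addition, $\xi=0$.

\paragraph{Block form.}
Subtracting (G2) and (G3) for the load $0$ from the same conditions for the load
$b$, we find $M(b,0,0)=0$ and $L(-\varrho b,0,0)=(0,b,0)$ for every field $b$. By
antisymmetry, in the variables $(\chi,v,z)$,
\begin{align}\label{block}
L=\frac1\varrho\begin{pmatrix}0&1&0\\ -1&\Phi&-\Gamma^*\\ 0&\Gamma&\Pi
\end{pmatrix}
\end{align}
with local operators $\Gamma$, $\Phi=-\Phi^*$ and $\Pi=-\Pi^*$. Insert
$\gamma=(\gamma_\chi,0,0)$ into \eqref{jac}. The last two terms vanish because the
first row and column of $L$ are constant. What remains is
$L'[(0,\gamma_\chi,0)]=0$. Thus $L$ is independent of the velocity field, and only
variations of $(\chi,z)$ need to be indicated in its derivatives.

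\paragraph{Values at equilibrium.}
Let $x_*$ be a homogeneous equilibrium with temperature $T_*$, and take $b=0$. By
the degeneracy conditions,
\begin{align}
LE_x+MS_x=(L-M/T_*)(E_x-T_*S_x).
\end{align}
The direct splitting satisfies the same identity and gives the same vector
field. Hence the operator $\Delta=(L-L_a)-(M-M_{\lS})/T_*$ obeys
$\Delta(x)(E_x-T_*S_x)=0$ at every state, and its $\chi$ column is zero. The
covector $E_x-T_*S_x$ vanishes at $x_*$. Put
$x=x_*+t(0,\delta v,\delta s,\delta\xi)$, divide by $t$, and let $t\to0$. Since
$\pd_\xi T=0$ at $\xi=0$, the outcome is
\begin{align}
\Delta(x_*)\big(0,\ \varrho\,\delta v,\ \varrho\,\pd_sT\,\delta s,\
\varrho T_*\delta\xi\big)=0 .
\end{align}
The three fields are arbitrary and $\pd_sT>0$, so $\Delta(x_*)=0$. Taking the
antisymmetric part, we obtain $L(x_*)=L_a(x_*)$. In particular,
\begin{align}\label{eqval}
\Gamma=\begin{pmatrix}0\\ a_0D\end{pmatrix},\qquad\Pi=0
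\qquad\text{at every homogeneous equilibrium.}
\end{align}

\paragraph{Two consequences of the Jacobi identity.}
For a vector field $w$, let $H_w=(w,\Gamma w)$, regarded as a variation of
$(\chi,z)$, and define the differential operator $\Lambda_w$ by
$\Lambda_w\eta=\Gamma'[(0,\eta)]w$. For $\alpha=(0,0,\alpha_z)$,
$\beta=(0,0,\beta_z)$, $\gamma=(0,w,0)$, identity \eqref{jac} becomes
\[
\langle\alpha_z,\Pi'[H_w]\beta_z\rangle
+\langle\beta_z,\Lambda_w\Pi\alpha_z\rangle
-\langle\alpha_z,\Lambda_w\Pi\beta_z\rangle=0,
\]
that is,
\begin{align}\label{J1}
\Pi'[H_w]=\Lambda_w\Pi+\Pi\Lambda_w^* .
\end{align}
For $\alpha=(0,0,\alpha_z)$, $\beta=(0,w_2,0)$, $\gamma=(0,w_1,0)$, it becomes
\begin{align}\label{J2}
\big\langle\alpha_z,\Gamma'[H_{w_1}]w_2-\Gamma'[H_{w_2}]w_1\big\rangle
+\big\langle w_2,\Phi'[(0,\Pi\alpha_z)]w_1\big\rangle=0 .
\end{align}
These are field versions of two of the structure equations of coupling Poisson
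tensors \cite{Vor}.

\paragraph{Reduction to homogeneous states.}
By (G4), $\Gamma$ annihilates constant fields at every state. It therefore has no
term of order zero, $\Gamma=\sum_{|\mu|\ge1}\Gamma_\mu\pd^\mu$. Fix a small ball
$O\subset V$. For a constant matrix $Z$, let $w_Z$ be a periodic field that
equals $Zr$ on $O$. At a homogeneous state,
\begin{align}
\Gamma w_Z=\big(C^s(F,s,\xi)Z,\ C(F,s,\xi)Z\big)\qquad\text{on }O,
\end{align}
where the linear maps $C^s$ and $C$ consist of the first-order coefficients of
the $s$ row and the $\xi$ rows of $\Gamma$.

We claim that $C^s=0$. The condition $LS_x=0$ says that the $s$ row $\Gamma^s$
satisfies $\int_V\Gamma^sw\,\dd V=0$ for all $w$ and all states. Differentiate
this at a homogeneous state in the direction $\delta\xi=\eta$. We get
\begin{align}
\sum_{|\mu|\ge1}\sum_\nu\int_V\pd^\nu\eta\cdot c_{\mu\nu}\,\pd^\mu w\,\dd V=0 ,
\end{align}
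where the constant matrix $c_{\mu\nu}$ is the derivative of $\Gamma^s_\mu$ with
respect to its argument $\pd^\nu\xi$. Integration by parts shows that the
operator $\sum(-1)^{|\nu|}c_{\mu\nu}\pd^{\mu+\nu}$ is zero. Its first-order terms
come only from $|\mu|=1$, $\nu=0$, and their vanishing means that $\pd_\xi C^s=0$.
By \eqref{eqval}, $C^s=0$ at $\xi=0$. Integration along the segment
$(\eps,s,t\xi)$ proves the claim.

It follows that, on $O$, the variation $H_{w_Z}$ changes $(F,s,\xi)$ by the
constant $(Z,0,CZ)$. There it acts on the coefficients of $L$ as the vector field
\begin{align}
H_Z=\pd_F[Z]+\pd_\xi[CZ]
\end{align}
on the finite-dimensional space of homogeneous states.

Let $\cN$ be the set of homogeneous states at which the operator $\Pi$ is zero.
By \eqref{eqval}, it contains all homogeneous equilibria. At any homogeneous
state, $\Pi$ has constant coefficients. So does $\Lambda_{w_Z}$ on $O$, because
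only derivatives of $w_Z$ enter it. For their Fourier symbols at any fixed wave
vector, \eqref{J1} gives
\begin{align}
H_Z\hat\Pi=\hat\Lambda_Z\hat\Pi+\hat\Pi\hat\Lambda_Z^\dagger .
\end{align}
Along an integral curve of $H_Z$, this is a linear homogeneous ordinary
differential equation for $\hat\Pi$. Hence \emph{an integral curve of $H_Z$ that
meets $\cN$ lies in $\cN$}. At states in $\cN$ the last term of \eqref{J2}
vanishes, and taking $\alpha_z$ with support in $O$ yields
\begin{align}\label{flatN}
(H_{Z_1}C)Z_2=(H_{Z_2}C)Z_1\qquad\text{on }\cN .
\end{align}

\paragraph{Construction of the integrating factor.}
The set $\cN$ need not be open, so we cannot simply apply the Frobenius theorem.
Instead, we integrate along rays. Fix $(\eps_*,s_*)\in\cU$, and let
$F_*=(1+2\eps_*)^{1/2}$. For $(F,s,\zeta)$ near $(F_*,s_*,0)$, put $Z=F-F_*$ and
solve
\begin{align}\label{ray}
\frac{\dd\xi}{\dd t}=C(F_*+tZ,s,\xi)Z,\qquad\xi(0)=\zeta,\qquad0\le t\le1 .
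\end{align}
Denote $\xi(1)$ by $\Xi(F,s,\zeta)$. Since $\Xi(F_*,s,\zeta)=\zeta$, the matrix
$\pd_\zeta\Xi$ is invertible nearby, and the implicit function theorem gives a
smooth function $\phi(F,s)$ with
\begin{align}\label{phi}
\Xi\big(F,s,\phi(F,s)\big)=0 .
\end{align}
For a matrix $Z_1$, consider $\eta(t)=\pd_F\xi(t)[Z_1]-t\,CZ_1$. The derivative is
taken at fixed $\zeta$, and $C$ is evaluated along the curve \eqref{ray}.
Differentiating \eqref{ray}, we find
\begin{align}
\frac{\dd\eta}{\dd t}=(\pd_\xi C[\eta])Z+t\big[(H_{Z_1}C)Z-(H_ZC)Z_1\big],
\qquad\eta(0)=0 .
\end{align}
For $\zeta=\phi(F,s)$, the curve \eqref{ray} is an integral curve of $H_Z$ that
ends at a homogeneous equilibrium. It therefore lies in $\cN$, the bracket
vanishes by \eqref{flatN}, and $\eta=0$. At $t=1$ this says that
$\pd_F\Xi[Z_1]=C(F,s,0)Z_1$. Now differentiate \eqref{phi} and use \eqref{eqval}:
\begin{align}
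a_0\,(F^\Tr Z_1)^{\rm S}=C(F,s,0)Z_1=-\pd_\zeta\Xi\;\pd_F\phi[Z_1].
\end{align}
Finally, restrict to $F=(1+2\eps)^{1/2}$ and take $Z_1=\pd_\eps F[U]$, for which
$(F^\Tr Z_1)^{\rm S}=U$. (At small strain, use $F=1+\eps$, both here and for
$F_*$.) We arrive at \eqref{IF} with $G=-\pd_\zeta\Xi$. This proves
Result~\ref{main}(b).

\section{The criterion for the Kluitenberg--Verh\'as coefficients}\label{KVsec}

Let us specialize to \eqref{aKV}, and begin with the scope of the direct
splitting. Here
\begin{align}
-R_a(U_1,U_2)=(\nabla^a_{U_1}\lAd)U_2^{\rm d}-(\nabla^a_{U_2}\lAd)U_1^{\rm d}
+(\nabla^a_{U_1}\lAs)U_2^{\rm s}-(\nabla^a_{U_2}\lAs)U_1^{\rm s}.
\end{align}
The deviatoric and spherical parts must vanish separately. For any $U_1$ there is
a deviatoric $U_2$ outside the span of $U_1^{\rm d}$, whereas the spherical
tensors form a line. Thus the direct splitting is a realization if and only if
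\begin{align}\label{direct}
\nabla^a_U\lAd=0\ \text{ for all }U,\qquad
\nabla^a_U\lAs=0\ \text{ for all deviatoric }U .
\end{align}
For instance, arbitrary functions $\lAd(s)$ and $\lAs(\tr\eps,s,\tr\xi)$ are
allowed, together with an arbitrary $\lS\ge0$. Constancy of the coefficients,
which was stated as a requirement in \cite{SF}, is therefore not necessary.

Temperature dependence of $\lAd$ does defeat the direct splitting. If
$\lAd=f(T)$ and $U$ is deviatoric, then
\begin{align}
\nabla^a_U\lAd=f'(T)\,\big(\pd_\eps T[U]-f(T)\,\pd_sT\;\xi\cdot U\big).
\end{align}
The first term is even in $\xi$ and the second is odd. Near an equilibrium,
\eqref{direct} thus forces $ff'=0$, so that $f$ is locally constant.

Result~\ref{main} permits much more. Let $y_1,\dots,y_5$ be orthonormal
coordinates of $\eps^{\rm d}$, let $\theta=\tr\eps/\sqrt3$, and put
\begin{align}
p(y,\theta,s)=-\lAd\big|_{\xi=0},\qquad q(y,\theta,s)=-\lAs\big|_{\xi=0},
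\qquad\text{so that}\qquad a_0\,\dd\eps=(p\,\dd y,\ q\,\dd\theta).
\end{align}
We write $\mathcal I(p)$ for the set of smooth multiples of $p$, and
$\mathcal I(p,q)$ for the set of combinations of $p$ and $q$ with smooth
coefficients.

\begin{result}\label{KV}
A Kluitenberg--Verh\'as solid satisfying \eqref{H} has a realization near an
equilibrium if and only if, in a neighbourhood of that equilibrium,
\begin{align}\label{ideal}
\pd_{y_i}p\in\mathcal I(p),\qquad
\pd_\theta p\in\mathcal I(p,q),\qquad
\pd_{y_i}q\in\mathcal I(p,q)\qquad(i=1,\dots,5).
\end{align}
If $p$ and $q$ have no zeros in $\cU$, it has a realization on the whole of $\cD$.
\end{result}

For the last statement, take $G=a_0$ and $\phi=\eps$. The flat coupling \eqref{g}
is then
\begin{align}\label{gKV}
g\,U=p\,U^{\rm d}+q\,U^{\rm s}+\frac{\pd_\eps p[U]}{p}\,\xi^{\rm d}
+\frac{\pd_\eps q[U]}{q}\,\xi^{\rm s},
\end{align}
and the realization is given by \eqref{Lg}, \eqref{MN} and \eqref{N}.

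For the first statement, we have to show that \eqref{ideal} is locally equivalent
to \eqref{IF}. Assume \eqref{IF}, and let $m_1,\dots,m_6$ be the columns of
$G^{-1}$. Then
\begin{align}\label{cols}
\pd_{y_i}\phi=p\,m_i,\qquad\pd_\theta\phi=q\,m_6 .
\end{align}
Equality of mixed derivatives gives
\begin{align}
(\pd_{y_j}p)m_i-(\pd_{y_i}p)m_j=p\,(\pd_{y_i}m_j-\pd_{y_j}m_i),\qquad
(\pd_\theta p)m_i-(\pd_{y_i}q)m_6=q\,\pd_{y_i}m_6-p\,\pd_\theta m_i .
\end{align}
Multiplying by $G$ and reading off components, with $i\ne j$, we obtain
\eqref{ideal}.

Conversely, assume \eqref{ideal}, and shift the coordinates so that the point
considered has $y=0$, $\theta=0$. Let $p_1(\theta,s)$ and $q_1(\theta,s)$ be the
values of $p$ and $q$ at $y=0$. Along the ray $t\mapsto(ty,\theta,s)$, the first
and third conditions form a lower triangular linear differential system for
$(p,q)$. Its fundamental matrix is lower triangular, has positive diagonal, and
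depends smoothly on $(y,\theta,s)$. Together with the second condition at $y=0$,
this gives
\begin{align}
p=h_1p_1,\qquad q=h_2(q_1+h_3p_1),\qquad\pd_\theta p_1=c_1p_1+c_2q_1 ,
\end{align}
with smooth functions $h_1,h_2>0$ and $h_3$ of $(y,\theta,s)$, and $c_1,c_2$ of
$(\theta,s)$. Let $\psi(y,\theta,s)\in\RR^6$ solve the linear equation
\begin{align}
\pd_\theta\psi+c_1\psi=h_3(\mathbf e_6+c_2\psi),\qquad\psi|_{\theta=0}=(y,0),
\end{align}
and set $\phi=p_1\psi+\mathbf e_6\int_0^\theta q_1\,\dd\theta$. Then
\begin{align}
\pd_{y_i}\phi=p_1\,\pd_{y_i}\psi,\qquad
\pd_\theta\phi=(q_1+h_3p_1)(\mathbf e_6+c_2\psi).
\end{align}
This is \eqref{cols} with $m_i=\pd_{y_i}\psi/h_1$ and
$m_6=(\mathbf e_6+c_2\psi)/h_2$. At $y=0$, $\theta=0$ these vectors form the
standard basis, so they are independent nearby. This proves Result~\ref{KV}.

\paragraph{A solid without a realization.}
The first condition in \eqref{ideal} fails at any equilibrium where $p=0$ and
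$\pd_yp\ne0$. This occurs for simple constitutive functions. With positive
constants $c$, $T_0$, $c_{\rm d}$, $c_{\rm s}$, $\nu$, take
\begin{align}\label{counter}
e_0=cT_0\,\mathrm e^{s_0/c}\big(1+c_{\rm d}|\eps^{\rm d}|^2\big)
+c_{\rm s}(\tr\eps)^2,\qquad\lAd=\nu\,(T-T_0),
\end{align}
with any constant $\lAs$ and any constant positive definite $\lS$. The energy
$e_0$ is strictly convex for $c_{\rm d}|\eps^{\rm d}|^2<1$, the heat capacity is
$c$, and entropy production is positive whenever $Y\ne0$. At equilibrium,
$T=T_0\,\mathrm e^{s/c}(1+c_{\rm d}|y|^2)$. Hence, where $T=T_0$ and $y\ne0$,
\begin{align}
p=0,\qquad\pd_yp=-2\nu c_{\rm d}T_0\,\mathrm e^{s/c}\,y\ne0 .
\end{align}
Such equilibria accumulate at the undeformed state of temperature $T_0$.
\emph{The solid \eqref{counter} has no realization in any neighbourhood of that
state}, at either small or finite deformation. Zeros of $p$ with $\pd_yp\neq0$
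persist under $C^1$-small changes of $p$. So, on a given neighbourhood, the
obstruction cannot be removed by a small adjustment of the coefficients.

\section{Anelastic strain as state variable}\label{anel}

The friction matrix \eqref{N} depends on the strain rate. GENERIC permits this,
since $v$ is a state variable. From the Onsagerian point of view, however, it is
preferable to have coefficients that depend on $(\eps,s,\xi)$ alone. When $a_0$ is
invertible, this can be achieved near equilibrium, and the requirement removes
all freedom in the choice of $g$.

\begin{result}\label{canon}
Let $n=6$. Suppose that $a_0$ is invertible and $\lS$ is positive definite at an
equilibrium $(\eps_*,s_*,0)$. Near this point there is exactly one flat coupling
$g$ for which \eqref{flux} holds, for all strain rates, with a symmetric matrix
$N(\eps,s,\xi)$. This $N$ can be chosen positive definite, and then $(L_g,M_N)$ is
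a realization. There is a change of internal variable,
\begin{align}\label{zeta}
\zeta(\eps,s,\xi)=\eps-a_0^{-1}\xi+O(|\xi|^2),
\end{align}
such that, in the variables $(\chi,v,s,\zeta)$, the reversible bracket is the
canonical one,
$\varrho^{-1}\int_V(\alpha_\chi\cdot\beta_v-\alpha_v\cdot\beta_\chi)\,\dd V$.
\end{result}

Uniqueness is meant in the sense of germs. To begin the proof, put $d=a-g$.
Condition \eqref{flux} says that $(N-\lS)(U,X)=(-d^\Tr X,\,dU)$ for all
$U\in\Sym$. If $N$ is independent of $U$, the left blocks of $N-\lS$ must be $0$
and $d$. By symmetry, the upper right block is $d^\Tr$, and so $d^\Tr X=0$. Thus
it is necessary that
\begin{align}\label{gauge}
g^\Tr\xi=a^\Tr\xi .
\end{align}
Conversely, if \eqref{gauge} holds, then \eqref{flux} is solved by
\begin{align}\label{Ncan}
N=\lS+\begin{pmatrix}0&d^\Tr\\ d&0\end{pmatrix}.
\end{align}
It remains to show that \eqref{gauge} has exactly one flat solution. From now on,
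$s$ is a parameter on which everything depends smoothly.

With $\pi=a^\Tr\xi$, condition \eqref{gauge} states that the one-form
\begin{align}
\vartheta=\pi\cdot\dd\eps-\xi\cdot\dd\xi
\end{align}
vanishes on all vectors $(U,gU)$. We bring $\vartheta$ to the form
$\lambda\cdot\dd\zeta$. This is an instance of the classical normal form of a
symplectic potential that vanishes on a Lagrangian submanifold \cite{Nag,GS}. We
derive it directly, which also shows how to compute $\zeta$.

Since $\pi=a_0^\Tr\xi+O(|\xi|^2)$, we can use $(\eps,\pi)$ as local coordinates.
In them,
\begin{align}
\tfrac12|\xi|^2=\cH(\eps,\pi)=\tfrac12\,\pi\cdot(a_0^\Tr a_0)^{-1}\pi+O(|\pi|^3),
\qquad\vartheta=\pi\cdot\dd\eps-\dd\cH .
\end{align}
By Taylor's formula, $h(\tau,\eps,P)=\tau^{-2}\cH(\eps,\tau P)$ extends smoothly
to $\tau=0$. Solve
\begin{align}\label{ham}
\frac{\dd\eps}{\dd\tau}=\pd_Ph,\qquad\frac{\dd P}{\dd\tau}=-\pd_\eps h,\qquad
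(\eps,P)\big|_{\tau=0}=(\zeta,\lambda).
\end{align}
The solutions with $\lambda=0$ are constant. Hence, for $(\zeta,\lambda)$ near
$(\eps_*,0)$, the solution exists up to $\tau=1$, and
$(\zeta,\lambda)\mapsto(\eps,\pi):=(\eps,P)|_{\tau=1}$ is a local diffeomorphism.
Linearization of \eqref{ham} gives $\pi=\lambda+O(|\lambda|^2)$ and
$\eps=\zeta+(a_0^\Tr a_0)^{-1}\lambda+O(|\lambda|^2)$, which implies \eqref{zeta}.

Take differentials with respect to $(\zeta,\lambda)$. From \eqref{ham} and the
identity $\tau\pd_\tau h=P\cdot\pd_Ph-2h$, we get
\begin{align}
\frac{\dd}{\dd\tau}(P\cdot\dd\eps)=\dd\,(P\cdot\pd_Ph-h),\qquad
\frac{\dd}{\dd\tau}(\tau h)=P\cdot\pd_Ph-h .
\end{align}
So $P\cdot\dd\eps-\dd(\tau h)$ is independent of $\tau$. Comparing $\tau=1$ with
$\tau=0$, we find
\begin{align}\label{normal}
\vartheta=\lambda\cdot\dd\zeta .
\end{align}

By \eqref{zeta}, $\pd_\xi\zeta$ is invertible near equilibrium. Define
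\begin{align}
g=-(\pd_\xi\zeta)^{-1}\pd_\eps\zeta .
\end{align}
The level sets of $\zeta$ are graphs of solutions of $\pd_\eps\xi=g$, so $g$ is
flat. It satisfies \eqref{gauge} because of \eqref{normal}. At $\xi=0$ we have
$g=a_0$, so \eqref{Ncan} equals $\lS$ there and is positive definite nearby. Every
variation $L_g\beta$ leaves the fields $s$ and $\zeta$ unchanged. In the variables
$(\chi,v,s,\zeta)$, the last two rows of $L_g$ therefore vanish, and by
antisymmetry so do the last two columns. Only the canonical block remains.

For uniqueness, let $\tilde g$ be another flat solution of \eqref{gauge}. By the
Frobenius theorem, its integral graphs are locally the level sets of a submersion
$\tilde\zeta$ into $\RR^6$. The form $\vartheta$ vanishes on these six-dimensional
graphs, and hence so does the symplectic form
$\dd\vartheta=\sum_i\dd\lambda_i\wedge\dd\zeta_i$. The graphs are thus Lagrangian.
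The contraction of $\dd\vartheta$ with the vector field $\lambda\cdot\pd_\lambda$
is $\vartheta$. This vector field is therefore symplectically orthogonal to the
graphs, and so tangent to them. It follows that
$\tilde\zeta(\zeta,t\lambda)$ is constant for $0<t\le1$, and by continuity
$\tilde\zeta$ depends on $\zeta$ only. Then
$\ker\dd\zeta\subset\ker\dd\tilde\zeta$. Both kernels have dimension six, so
$\tilde g=g$. This completes the proof of Result~\ref{canon}.

The variable $\zeta$ is an anelastic strain: it is frozen in reversible motion,
and it equals $\eps$ in equilibrium. For constant $a$, it is simply
$\eps-a^{-1}\xi$. More generally, suppose that $a=a(\eps,s)$. Then $h=\cH$ is the
geodesic Hamiltonian of the Riemannian metric $|a\,\dd\eps|^2$ on strain space,
and \eqref{ham} describes a geodesic from $\zeta$ to $\eps$ with speed
$\sqrt{2\cH}=|\xi|$. Near equilibrium, the nonequilibrium entropy deficit is
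therefore half a squared geodesic distance,
\begin{align}
s_0-s=\tfrac12\operatorname{dist}(\eps,\zeta)^2 ,
\end{align}
where the metric is taken at the given value of $s$.

\section{Conclusions}

Under condition \eqref{H}, the existence of a local GENERIC realization is
decided by the equilibrium value of the antisymmetric coupling alone. The
symmetric coefficients, the heat conductivity and the behaviour of the
coefficients away from equilibrium play no further role. Table~\ref{tab} collects
the consequences for the Kluitenberg--Verh\'as family. Its first row, at small
strain and with constant $\lS$, is the case settled in \cite{SF}.

\begin{table}[!ht]\centering\small
\begin{tabular}{lccc}\toprule
antisymmetric coefficients & direct splitting & some realization &
rate-independent $N$\\ \midrule
constant & \checkmark & \checkmark & \checkmark\\
$\lAd(s)$ and $\lAs(\tr\eps,s,\tr\xi)$ & \checkmark & \checkmark & \checkmark\\
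arbitrary, both nonzero at $\xi=0$ & only if \eqref{direct} holds &
\checkmark & \checkmark\ near equilibrium\\
$p=0$, $\pd_yp\ne0$ at some equilibrium & $\times$ & $\times$ & $\times$\\
\bottomrule
\end{tabular}
\caption{Realizations with the Jacobi identity and a symmetric friction operator,
for positive definite $\lS$, at small or finite deformation. Local existence in
all other cases is decided by \eqref{ideal}.}\label{tab}
\end{table}

The nonexistence statements refer to the definition in Section~\ref{generic},
that is, to smooth local operators with the given state variables, energy and
entropy. They do not exclude nonlocal operators or additional variables. Within
that setting, example \eqref{counter} shows that a nonsymmetric friction operator
can be unavoidable.

Several questions remain. If \eqref{H} fails and $a$ is not flat, the integrating
factor is still necessary, but we have not determined what else is needed.
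Antisymmetric parts of the diagonal blocks, which are absent in the
Kluitenberg--Verh\'as family, would call for a more general criterion. The
force-equilibrium approximation raised in \cite{SF} is also not treated here. On
the practical side, the constant Poisson operator of Result~\ref{canon} is of the
kind used by structure-preserving integrators \cite{SO,SB}, so these can now be
tried on Kluitenberg--Verh\'as solids with temperature-dependent coefficients.

\end{document}
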